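\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\PRM}{\mathrm{PRM}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\arraystretch}{1.3}
\allowdisplaybreaks

\begin{document}
\title[Higher weight spectra of $\RM_q(2,3)$ and $\RM_q(3,2)$]{Higher Weight Spectra and Betti Numbers of the Reed-Muller Codes $\RM_q(2,3)$ and $\RM_q(3,2)$}
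\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the higher weight spectra of the affine and projective Reed-Muller codes of quadrics in three-space and of plane cubics, over every finite field $\Fq$. For $q\ge 23$ we also find all the graded Betti numbers of these codes and of the elongations of their matroids. Unlike the known formulas for plane conics, the answers involve class numbers of imaginary quadratic orders. Together with the first order codes and the codes of plane conics, these are shown to be the only Reed-Muller codes in two or more variables whose support weights stay within the Hasse bound of finitely many polynomials in $q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a linear code over $\Fq$, and let $A_w^{(r)}(C)$ be the number of its $r$-dimensional subcodes whose support has size $w$. These numbers form the \emph{higher weight spectra} of $C$. They are refined by the graded Betti numbers of the parity check matroid of $C$ and of its elongations \cite{JV,JRV}. For the Reed-Muller code $\RM_q(d,m)$ and its projective analogue $\PRM_q(d,m)$, the spectra count linear systems of hypersurfaces of degree $d$ according to the number of their rational base points in $\A^m$ or $\PP^m$.

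The codes with $m=1$ are MDS, so suppose that $m\ge2$. The first order codes were treated by Jurrius \cite{J}, and $\PRM_q(2,2)$ by Johnsen and Verdure \cite{JV20}. Ghorpade, Johnsen, Ludhani and Pratihar \cite{GJLP} found the spectra and the Betti numbers of $\RM_q(2,2)$. For quadrics in $\PP^3$, the spectra are known when $q=2$ \cite{JV21} and when $q=3$, the latter by Kaipa and Pradhan \cite{KP}, who leave general $q$ for future work.

For general $q$ there are also results on small values of $r$. The weight distribution of $\RM_q(2,m)$ is given by Li \cite{Li}, and the minimal codewords of $\PRM_q(2,m)$ by Couvreur and Ludhani \cite{CL}. Elkies \cite{El} found the weight distribution of $\PRM_q(3,2)$, and Kaplan \cite{Ka} that of $\RM_q(3,2)$ in characteristic at least $5$. Kaplan and Matei \cite{KM} found the second spectrum of $\PRM_q(3,2)$.

Our main result, Theorem~\ref{main}, gives all the higher weight spectra of
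$$
\RM_q(2,3),\quad \PRM_q(2,3),\quad \RM_q(3,2),\quad \PRM_q(3,2)
$$
for all prime powers $q$. It thus extends the main theorem of \cite{GJLP} both in the number of variables and in the order, and it settles the case left open in \cite{KP}. Theorem~\ref{betti} gives all the Betti numbers, including those of the elongations, for $q\ge23$. We do not compute the Betti numbers for $q\le19$.

Geometrically, the families previously settled for all $q$ are those in which a general curve section of the Veronese variety has genus $0$. Ours are those in which it has genus $1$. We do not find the spectra when the genus is larger, but Theorem~\ref{sharp} shows that they cannot have the same shape. Formulas like those of \cite{GJLP}, with weights polynomial in $q$, exist only in genus $0$, and formulas like ours exist only in genus at most $1$.

Several ingredients come from earlier work. The passage from ranks of subsets to spectra is that of \cite{JP,KP}. Counting smooth cubics through their embeddings is due to Elkies \cite{El} (see also \cite{Sch}), and averaging over the hyperplane at infinity is used in \cite{Ka}. Kaplan and Matei \cite{KM} first count pairs of cubics with a common component and then recover the other counts from moment identities; we follow the same plan. Pencils of quadrics in $\PP^3(\Fq)$ were studied by Bruen and Hirschfeld \cite{BH}. We avoid classifying pencils or nets up to projective equivalence, by recording only the part of the base locus whose components are defined over $\Fq$. We also average over line bundles, which removes all dependence on torsion points. As a result, the proof is the same in every characteristic.

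The main theorem is stated in Section~\ref{sec2} and proved in Sections~\ref{sec3}--\ref{sec6}. Betti numbers are treated in Section~\ref{sec7}, and the other values of $(d,m)$ in Section~\ref{sec8}.

\section{The Codes and their Higher Weight Spectra}\label{sec2}

Until Section~\ref{sec8}, the pair $(d,m)$ is $(2,3)$ or $(3,2)$. In both cases the space $V$ of forms of degree $d$ on $\PP^m$ over $\Fq$ has dimension $10$. Put
$$
\delta=d^m=11-m,\quad \pi_i=1+q+\dots+q^i,\quad \theta=\pi_2,\quad F=\pi_1\pi_2\pi_3,\quad G=|\PGL_{m+1}(\Fq)|.
$$
Let $X=\PP^m(\Fq)$ in the \emph{projective case}, and $X=\PP^m(\Fq)\setminus H_\infty$ in the \emph{affine case}, where $H_\infty$ is a fixed hyperplane. Let $n=|X|$. Evaluating $V$ at representatives of the points of $X$ gives the code $C=\PRM_q(d,m)$ or $C=\RM_q(d,m)$, respectively.

For a subspace $D$ of $V$, let $\Bs(D)$ be its base locus over $\overline{\F}_q$, and let $Z(D)=\Bs(D)\cap X$. We shall compute
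$$
\cA_r(z)=\sum_{\dim D=r}z^{|Z(D)|}.
$$
Evaluation is injective if $q\ge d$ in the projective case, or $q>d$ in the affine case, and then
$$
\cA_r(z)=\sum_wA_w^{(r)}(C)\,z^{n-w}.
$$
The four remaining codes are $\F_2^4$, $\F_2^7$ and the sum-zero codes in $\F_2^8$ and $\F_3^9$. They are MDS, so their spectra are known \cite{JP}.

The \emph{rank} $\rk Y$ of a Galois-stable set $Y\subseteq\PP^m$ is the codimension in $V$ of the space of forms vanishing on $Y$. The number of $r$-dimensional $D$ vanishing on a given set of rank $\rho$ is the Gaussian binomial coefficient
$$
x_\rho=\genfrac{[}{]}{0pt}{}{10-\rho}{r}_q ,
$$
which is $0$ if $r>10-\rho$. We use variables $y,z$, and write $u=z-1$ and $v=yz-1$. The variable $y$ records ranks and is needed only for the Betti numbers.

\begin{definition}
The \emph{core} of a nonzero subspace $D$ is the union of all geometrically irreducible subvarieties of $\Bs(D)$ that have positive dimension and are defined over $\Fq$. The $\Fq$-points of $\Bs(D)$ outside the core are the \emph{extra points} of $D$. For fixed $r$ and a fixed core $\Gamma$, put
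$$
g=\sum_ig_iv^i=\sum_D(1+v)^{\#\{\text{extra points of }D\}},
$$
where $D$ runs over the $r$-dimensional subspaces with core $\Gamma$.
\end{definition}

\subsection{The cores}
Tables~\ref{T1} and~\ref{T2} list the nonempty cores, except for certain curves of genus one that are treated below. In each row, $N$ is the number of $\Gamma$ of that type, $\rho=\rk\Gamma$, and $s=|\Gamma(\Fq)|$. A \emph{line pair} consists of two distinct coplanar lines over $\Fq$, and a \emph{conic} core is a smooth conic or a line pair. The curves of types 7--9 are connected and not planar. A \emph{chain} consists of two skew lines and a transversal, and a \emph{star} of three concurrent lines.

\begin{table}[ht]
\small
\begin{tabular}{rlccc|ccc}
\hline
&$\Gamma$&$N$&$\rho$&$s$&$g\ (r=1)$&$g\ (r=2)$&$g\ (r\ge3)$\\ \hline
1&line&$\theta(q^2+1)$&3&$q+1$&$\binom q2$&$\lambda'$&$\lambda$\\
2&smooth conic&$\pi_3(q^5-q^2)$&5&$q+1$&0&$\kappa'$&$\kappa$\\
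3&line pair&$Fq/2$&5&$2q+1$&0&$(q^4+5q^2-4q)/2$&$\kappa$\\
4&two skew lines&$\theta(q^2+1)q^4/2$&6&$2q+2$&0&$q^2(q-1)^2/2$&$x_6-(q+1)^2x_7$\\
5&plane&$\pi_3$&6&$\theta$&1&$\theta$&$x_6+q^3x_7v$\\
6&twisted cubic&$G/(q^3-q)$&7&$q+1$&0&0&$x_7$\\
7&smooth conic, line&$Fq^4(q-1)$&7&$2q+1$&0&1&$x_7$\\
8&chain&$Fq^4/2$&7&$3q+1$&0&$q-1$&$x_7$\\
9&star&$Fq^3/6$&7&$3q+1$&0&$3(q-1)$&$x_7$\\
10&plane, line&$\pi_3\theta q^2$&8&$\theta+q$&0&1&0\\
11&two planes&$\binom{\pi_3}2$&9&$\theta+q^2$&1&0&0\\
12&quadric cone&$\pi_3(q^5-q^2)$&9&$\theta$&1&0&0\\
$13^\pm$&smooth quadric&$q^4(q^2\pm1)(q^3-1)/2$&9&$\theta\pm q$&1&0&0\\ \hline
\end{tabular}
\medskip
\caption{Cores for quadrics in $\PP^3$.}\label{T1}
\end{table}

\begin{table}[ht]
\small
\begin{tabular}{rlccc|cc}
\hline
&$\Gamma$&$N$&$\rho$&$s$&$g\ (r=1)$&$g\ (r\ge2)$\\ \hline
14&line&$\theta$&4&$q+1$&$1+\binom q2(\theta+q^2v)$&$\lambda''$\\
15&smooth conic&$q^5-q^2$&7&$q+1$&0&$x_7+(\theta-s)x_8v$\\
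16&line pair&$\binom\theta2$&7&$2q+1$&2&$x_7+(\theta-s)x_8v$\\ \hline
\end{tabular}
\medskip
\caption{Cores for cubics in $\PP^2$.}\label{T2}
\end{table}

Writing $g^{[j]}$ for the polynomial $g$ of type $j$, the abbreviations in the tables are
\begin{align*}
\kappa&=x_5-x_6-q^2sx_7+q^3\bigl(x_6-(s+1)x_7\bigr)v+(\theta-s)q^2\tbinom q2x_7v^2,\\
\kappa'&=q^3+q\tbinom q2(\theta+q^2v),\qquad\qquad \lambda'=(5q^7-4q^5+6q^4+5q^3-6q)/6,\\
\lambda&=\sum_{i=0}^4f_ix_{3+i}v^i-(q+1)(1+q^2v)g^{[5]}-q(q+1)^2(1+qv)g^{[3]}\\*
&\qquad-q^4\Bigl(1+(q+1)v+\tbinom{q+1}2v^2\Bigr)g^{[4]}-(q+1)^2\omega x_7,\\
\lambda''&=\sum_{i=0}^4\Bigl(\tbinom{q^2}ix_{4+i}-(q^2+q)\Bigl(\tbinom qix_{\max(7,4+i)}+(q^2-q)\tbinom q{i-1}x_8\Bigr)\Bigr)v^i.
\end{align*}
Here $f_i$ is $\binom{q+1}i$ times $1,\ q^2,\ q^4,\ q^4(q^2-1),\ q^4(q^2-1)(q^2-q)$ for $i=0,\dots,4$ respectively, and
$$
\omega=\tfrac12q^3(2q^2+q+1)+q^4(q+1)^2v+\tfrac12q^5(q+1)^2v^2+\tfrac16q^5(q+1)(q-1)^2v^3 .
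$$

\subsection{Hyperplane sections}
In the affine case we need one more polynomial $\Phi$ for each type. For a function $\varphi$ of an integer $j$, put
$$
\Sigma[\varphi]=
\begin{cases}
y^{2d+1}\Bigl(\binom q2z^{q+1}\varphi(0)+(q+1)z^q\varphi(1)+\binom{q+1}2z^{q-1}\varphi(2)\Bigr)&\text{for a smooth conic},\\[2pt]
y^{2d+1}\bigl((q-1)z^{2q}\varphi(1)+q^2z^{2q-1}\varphi(2)\bigr)+2y^{d+1}z^q\varphi(q+1)&\text{for a line pair},
\end{cases}
$$
and let $p_j=(q+1-j)/(\theta-s)$.

For a curve with $k$ rational components, of degrees $e=(e_1,\dots,e_k)$, define a $\mathbb Q[y,z]$-linear functional on polynomials in $t_1,\dots,t_k$ by
\begin{equation}\label{bracket}
\bigl\langle t_1^{j_1}\cdots t_k^{j_k}\bigr\rangle_e=\frac1{q-1}\sum_{\emptyset\ne I\subseteq\{1,\dots,k\}}y^{\rho_I}\prod_{i\in I}\bigl(q^{\max(e_i+1-j_i,\,0)}-1\bigr).
\end{equation}
Here $\rho_I$ is the rank of the union of the components indexed by $I$. With $e_I=\sum_{i\in I}e_i$, it equals $\delta$ if $e_I=m+1$, it equals $6$ for two skew lines, and it equals $de_I+1$ otherwise. Also put
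$$
w_i=z-ut_i,\qquad \nu(t_1,\dots,t_k)=\prod_it_i+\frac z{(q-1)^{k-1}}\prod_i(1-t_i).
$$
The polynomials $\Phi$, indexed by type, are
\begin{align*}
\Phi_1&=y^3z^q\Bigl((q^3+q^2)g_0+\textstyle\sum_{i=1}^4\bigl((q-1)^{i-1}q^{4-i}-q-1+i\bigr)g_iv^i\Bigr),\\
\Phi_2,\Phi_3&=\Sigma\bigl[qg_0+(q-1)g_1v+(q-2+p_j)g_2v^2\bigr],\\
\Phi_4&=g_0(q+1)\bigl(2y^3z^q+(q^2-1)y^6z^{2q}\bigr),\qquad
\Phi_5=\theta y^6z^{q^2}\bigl(qg_0+(q-1)g_1v\bigr),\\
\Phi_6&=g_0\langle w_1^{q+1}\rangle_{(3)},\qquad\qquad
\Phi_7=g_0\langle w_1^qw_2^q\,\nu(t_1,t_2)\rangle_{(2,1)},\\
\Phi_8&=g_0\langle w_1^qw_2^{q-1}w_3^q\,\nu(t_1,t_2)\nu(t_2,t_3)\rangle_{(1,1,1)},\qquad
\Phi_9=g_0\langle w_1^qw_2^qw_3^q\,\nu(t_1,t_2,t_3)\rangle_{(1,1,1)},\\
\Phi_{10}&=g_0\bigl(y^3z^q+(q+1)y^6z^{q^2}+y^8z^{q^2+q-1}((q^2-1)z+q^3)\bigr),\\
\Phi_{11}&=g_0\bigl(2y^6z^{q^2}+y^9z^{2q^2}(q-1+(q^3+q^2)z^{-q})\bigr),\\
\Phi_{12}&=g_0y^9z^{q^2}\Bigl(q^3+q+1+\tbinom q2z^q+\tbinom{q+1}2z^{-q}\Bigr),\qquad
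\Phi_{13^\pm}=g_0y^9z^{q^2}\bigl(\theta\pm q+(q^3\mp q)z^{\pm q}\bigr),\\
\Phi_{14}&=y^4z^q\textstyle\sum_{i=0}^4\Bigl((q+1)(q-i)+\binom i2\Bigr)g_iv^i,\qquad
\Phi_{15},\Phi_{16}=\Sigma\bigl[g_0+(1-p_j)g_1v\bigr].
\end{align*}

\subsection{The genus one term}
Let $a(s)=\sum_E1/|\Aut E|$, summed over the isomorphism classes of elliptic curves $E/\Fq$ with $s$ rational points. Write $s=q+1-t$, and let $p$ be the characteristic. Let $\mathsf H$ be the Hurwitz-Kronecker class number, normalized so that $\mathsf H(-3)=\frac13$ and $\mathsf H(-4)=\frac12$. The results of Deuring, Waterhouse and Schoof \cite[Theorem 4.6]{Sch}, in the weighted form stated in \cite[Section 2]{KM}, give the following values.
\begin{itemize}
\item If $t^2<4q$ and $p\nmid t$, then $a(s)=\frac12\mathsf H(t^2-4q)$.
\item If $q$ is not a square, then $a(s)=\frac12\mathsf H(-4p),\ \frac14,\ \frac16$ for $t^2=0,\ 2q,\ 3q$ respectively.
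\item If $q$ is a square, then $a(s)=\frac14\bigl(1-(\frac{-4}p)\bigr),\ \frac16\bigl(1-(\frac{-3}p)\bigr),\ \frac{p-1}{24}$ for $t^2=0,\ q,\ 4q$ respectively.
\end{itemize}
In all other cases $a(s)=0$. For $s\ge1$ put
$$
\sigma_s=\sum_{i=0}^m\pi_{m-i}\binom si(-u)^iz^{s-i}+\frac1s\binom s{m+1}(-u)^{m+1}z^{s-m-1}.
$$
The singular curves of genus one are listed in Table~\ref{T3}, where $k$ is the number of components and
\begin{gather*}
\tau_1=t_1^2+\frac{z(1-t_1^2)}{q+1},\qquad \tau_2=t_1^2t_2^2+\frac{(1-t_1^2)(1-t_2^2)}{q^2-1},\\
\varepsilon_k=\frac1q\Bigl(\nu(t_1,\dots,t_k)+\frac1{(q-1)^{k-1}}\prod_i(qt_i^2-t_i)\Bigr).
\end{gather*}

\begin{table}[ht]
\small
\begin{tabular}{lcccc}
\hline
curve&range&$1/\mu$&$s$&$\Psi$\\ \hline
split $k$-gon&$1\le k\le m+1$&$2k(q-1)^{k-1}$&$kq$&$\prod_{i\in\mathbb Z/k}w_i^{q-1}\nu(t_i,t_{i+1})$\\
nonsplit $k$-gon&$k=1,2$&$2k(q+1)^{k-1}$&$kq+2$&$\tau_k\prod_iw_i^{q+1}$\\
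$k$-fold point&$1\le k\le m+1$&$k!\,(q-1)q^{k-1}$&$kq+1$&$\varepsilon_k\prod_iw_i^q$\\ \hline
\end{tabular}
\medskip
\caption{Singular curves of genus one.}\label{T3}
\end{table}

With $Y$ running over the curves of Table~\ref{T3}, and $e$ over the $k$-tuples of positive integers with sum $m+1$, define
$$
\Theta=Gy^\delta\Bigl(\sum_sa(s)z^s+\sum_Y\binom m{k-1}\mu z^s\Bigr),\qquad
\Theta'=G\Bigl(y^\delta\sum_sa(s)\sigma_s+\sum_Y\mu\sum_e\langle\Psi\rangle_e\Bigr).
$$

\subsection{The main result}
Summing over the types in Table~\ref{T1} if $m=3$, and in Table~\ref{T2} if $m=2$, put
\begin{equation}\label{Ldef}
\cL_r(y,z)=
\begin{cases}
\sum Ny^\rho z^sg+\Theta&\text{in the projective case},\\
\pi_m^{-1}\bigl(\sum N\Phi+\Theta'\bigr)&\text{in the affine case},
\end{cases}
\end{equation}
where $\Theta$ and $\Theta'$ are included only when $r=m-1$. For $r\ge m$ this expression is linear in the symbols $x_\rho$. So it gives $\cL_r(1,z)=\sum_\rho x_\rho\Lambda_\rho$, with explicit polynomials $\Lambda_\rho$ in $u$ that do not depend on $r$. Let $[u^j]$ denote the coefficient of $u^j$. Put $b_{j,\rho}=[u^j]\Lambda_\rho$ for $\rho<\min(j,\delta-1)$, and
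\begin{equation}\label{bdef}
b_{\delta,\delta-1}=q^{\delta-10}\Bigl([u^\delta]\cL_1(1,z)-\binom n\delta\pi_{9-\delta}-\sum_{\rho<\delta-1}b_{\delta,\rho}(\pi_{9-\rho}-\pi_{9-\delta})\Bigr).
\end{equation}

\begin{theorem}\label{main}
Let $(d,m)$ be $(2,3)$ or $(3,2)$, let $q$ be any prime power, and let $1\le r\le10$. In both the affine and the projective case, $\cA_r(z)=\cL_r(1,z)+\cS_r(z)$, where
$$
\cS_r(z)=\sum_{j=0}^\delta\Bigl(\binom njx_j+\sum_{\rho<j}b_{j,\rho}(x_\rho-x_j)-[u^j]\cL_r(1,z)\Bigr)u^j .
$$
\end{theorem}

In particular, the numbers $A_w^{(r)}$ with $w<n-\delta$ are read off directly from \eqref{Ldef}.

\begin{example}
For the code $\RM_3(2,3)$, of length $27$, we get
\begin{align*}
\cA_2(z)={}&1638z^{12}+3159z^{11}+18954z^{10}+106509z^9+360126z^8+1364688z^7+3450330z^6\\
&+7202520z^5+13248846z^4+16868124z^3+16998579z^2+9931896z+3081052 .
\end{align*}
For $\PRM_3(2,3)$ we get
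$$
\cA_2(z)=4680z^{16}+9880z^{13}+189540z^{12}+561600z^{10}+1516320z^9+2369250z^8+\cdots,
$$
in agreement with \cite[Theorem 1.1]{KP}.
\end{example}

\section{Classification of the Cores of Genus One}\label{sec3}

In the projective case, call every component of a core \emph{visible}. In the affine case, call a component visible if it does not lie in $H_\infty$. Call $D$ \emph{large} if its core has a visible component, and \emph{small} otherwise. For large $D$, let $\rho(D)$ be the rank of the union of $Z(D)$ and the visible components. The proof of Theorem~\ref{main} has three steps.
\begin{enumerate}
\item In this section and the next, we verify the tables and deduce, in the projective case, that
\begin{equation}\label{Lmeaning}
\cL_r(y,z)=\sum_{D\text{ large},\ \dim D=r}y^{\rho(D)}z^{|Z(D)|}.
\end{equation}
\item In Section~\ref{sec5}, we prove \eqref{Lmeaning} in the affine case by averaging over $H_\infty$.
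\item In Section~\ref{sec6}, we show that the small subspaces contribute $\cS_r(z)$.
\end{enumerate}

A \emph{genus one core} is a reduced plane cubic if $m=2$, or a reduced complete intersection of two quadrics if $m=3$, all of whose geometric components are defined over $\Fq$. Such a curve is connected and linearly normal, and it has arithmetic genus $1$ and rank $\delta$. It is the core of exactly one $D$. This $D$ has dimension $m-1$ and no extra points.

Each curve in Table~\ref{T3} is obtained by gluing $k$ copies of $\PP^1$ over $\Fq$.
\begin{itemize}
\item In a \emph{split $k$-gon}, the point $\infty$ of the $i$-th copy and the point $0$ of the next are glued to form a node, cyclically.
\item In a \emph{nonsplit $1$-gon}, two conjugate points are glued to form a node. In a \emph{nonsplit $2$-gon}, the two copies are glued along a closed point of degree $2$.
\item In a \emph{$k$-fold point}, the origins are glued. In coordinates $\xi_i$, the regular functions there are the tuples $(\alpha_i+\beta_i\xi_i+\cdots)_i$ with $\alpha_1=\dots=\alpha_k$ and $\sum\beta_i=0$.
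\end{itemize}
These are the usual degenerate curves of genus one (compare \cite[Lemma 3.3]{Sm}). Each has trivial dualizing sheaf, and its proper subcurves have arithmetic genus at most $0$.

\begin{proposition}\label{genusone}
Every singular genus one core is isomorphic to a curve in Table~\ref{T3}. Let $\psi$ be a $\PGL_{m+1}(\Fq)$-invariant function of genus one cores, and let $\psi(Y,\cM)$ denote its value on $Y$ embedded by a line bundle $\cM$. The sum of $\psi$ over the cores isomorphic to $Y$ is:
\begin{enumerate}
\item[(a)] $G/|\Aut E|$ times the mean of $\psi(Y,\cM)$ over all $\cM$ of degree $m+1$, if $Y=E$ is an elliptic curve;
\item[(b)] $G\mu\sum_e\psi_e$, where $\psi_e$ is the mean of $\psi(Y,\cM)$ over all $\cM$ of multidegree $e$, if $Y$ is in Table~\ref{T3}.
\end{enumerate}
\end{proposition}

\begin{proof}
An irreducible curve of arithmetic genus $1$ is smooth or has a single node or cusp. A reducible plane cubic is a conic together with a line. Now let $Y\subset\PP^3$ be reducible. If $Y$ contains a conic, then some quadric of the pencil contains its plane, so $Y$ consists of two conics in distinct planes. Otherwise $Y$, being connected, consists of a twisted cubic and a line.

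In each reducible case the two parts meet in a scheme of length $2$, by the genus formula. If this scheme is reduced, then $Y$ is a polygon. Otherwise $Y$ has one singular point, where the gluing imposes one linear relation involving all the $\beta_i$. After rescaling the $\xi_i$, this is a $k$-fold point. Since the components are defined over $\Fq$, a polygon can be nonsplit only if $k\le2$.

Conversely, let $Y$ be an elliptic curve or a curve in Table~\ref{T3}. Let $\cM$ have degree $m+1$, and positive degree on each component. Then $h^0(\cM)=m+1$ by Riemann-Roch. By \cite[Theorem 1.1]{CFHR}, a line bundle is very ample if it has degree at least $2p_a(Y')+1$ on every subcurve $Y'$. So $\cM$ embeds $Y$ in $\PP^m$.

If $m=3$, then $h^0(\cM^2)=8$, so the image lies on two independent quadrics. If these shared a plane, then $Y$ would lie in the union of a plane and a line. It would then have a proper subcurve that is a plane cubic, which is impossible. Comparing degrees, $Y$ is their complete intersection.

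Each $\cM$ gives $G$ embeddings, and the number of embeddings with a given image is the number of automorphisms of the curve $Y$. A smooth curve of genus one over $\Fq$ has a rational point. An elliptic curve $E$ with $s$ points has $s$ line bundles of degree $m+1$, and it has $s|\Aut E|$ automorphisms as a curve. This proves (a).

For (b), let $\widetilde\cO$ be the normalization of $\cO_Y$ and $\mathfrak c$ the conductor. The exact sequence
\begin{equation}\label{pic}
1\longrightarrow\cO_Y^*\longrightarrow\widetilde\cO^*\longrightarrow(\widetilde\cO/\mathfrak c)^*/(\cO_Y/\mathfrak c)^*\longrightarrow1
\end{equation}
shows that the three rows of Table~\ref{T3} have $q-1$, $q+1$ and $q$ line bundles of each multidegree, respectively. An automorphism of $Y$ is an automorphism of the normalization that respects the gluing. There are $2k(q-1)^k$, $2k(q+1)^k$ and $k!\,q^k(q-1)$ of these; in the last case all the branches must have the same derivative at the origin. In each case the quotient of the two numbers is $\mu$.
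\end{proof}

Taking $\psi=y^\delta z^{|Y(\Fq)|}$ shows that the genus one cores contribute $\Theta$ in the projective case. For $m=3$ we have $G=Fq^6(q-1)^3$, and the numbers of genus one cores that contain a line are as follows.
\begin{equation}\label{withline}
\begin{array}{c|c|c|c|c}
\text{twisted cubic, line}&\text{$3$-gon}&\text{$4$-gon}&\text{$3$-fold point}&\text{$4$-fold point}\\ \hline
G\theta/(q^3-q)&Fq^6(q-1)/2&Fq^6/8&Fq^4(q-1)^2/2&Fq^3(q-1)^2/24
\end{array}
\end{equation}

\section{Counting the Subspaces with a Given Core}\label{sec4}

\begin{lemma}\label{types}
Every nonempty core is a genus one core or appears in Table~\ref{T1} or~\ref{T2}. The entries $N,\rho,s$ are correct, and each variety of type 1--10 is an intersection of quadrics.
\end{lemma}

\begin{proof}
For $m=2$, the core is a reduced curve of degree at most $3$, and the assertions are immediate. Let $m=3$. For $r=1$ we use the standard classification of quadric surfaces, with the numbers recorded in \cite[Table 1]{KP}. The core of a pair of conjugate planes is their common line.

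Let $r\ge2$. If $D$ has a fixed plane $\Pi$, then $\Bs(D)$ is the union of $\Pi$ and a linear space of dimension at most $1$. So the core has type 5 or 10. Otherwise $\Bs(D)$ lies in a complete intersection curve $Y$ of two quadrics. If the core has degree $4$, then it equals $Y$ and is a genus one core.

Now $Y$ cannot contain three skew lines, since these lie on a unique quadric. Nor can it contain a plane cubic, or a conic and another point of its plane, since both quadrics would then contain that plane. So a subcurve of degree $3$ is a twisted cubic, or a conic together with a line that meets it and is not in its plane. Hence the subcurves of degree at most $3$, with components defined over $\Fq$, have types 1--4 and 6--9.

The ranks and equations of types 1--6 and 10 are classical. Let $K$ be a conic in a plane $\Pi$, and let $M\not\subset\Pi$ be a line meeting $K$. Then $M$ imposes at most two conditions on the quadrics through $K$, and the quadrics containing $\Pi$ show that it imposes exactly two. So $\rk(K\cup M)=7$. Two of the three quadrics through $K\cup M$ cut out $\Pi\cup M$, and the third meets $\Pi$ in $K$.

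Twisted cubics form one orbit, with stabilizer $\PGL_2(\Fq)$. A curve of type 7 is given by a smooth conic, one of its $q+1$ points, and one of $q^2$ lines. A chain is given by two skew lines and one of $(q+1)^2$ transversals. There are $\pi_3\theta(q^2+q)q^2/6$ stars. The remaining entries are immediate.
\end{proof}

This proof also gives the values of $\rho_I$ stated after \eqref{bracket}. Each type is a single orbit of $\PGL_{m+1}(\Fq)$, so $g$ depends only on the type. Note that $g_i$ counts the pairs $(D,S)$ in which $D$ has core $\Gamma$ and $S$ is a set of $i$ extra points of $D$.

Given a line $L$ in $\PP^3$, call a set of rational points outside $L$ \emph{free} if its points are linearly independent and lie in distinct planes through $L$. Choosing first the planes and then the points, we see that there are $f_i$ free sets of size $i$.

\begin{proposition}\label{mult}
The polynomials $g$ are as in Tables~\ref{T1} and~\ref{T2}. If $D$ has a nonempty core, then its extra points impose independent conditions on the forms vanishing on that core. For type 1 they form a free set, and for type 14 no three of them are collinear.
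\end{proposition}

\begin{proof}
\emph{Quadrics, $r=1$.} There are $\binom q2$ pairs of conjugate planes through a line. Every other quadric is determined by its core. There are no extra points.

\smallskip
\emph{Quadrics, $r\ge3$.} Here $\rk\Bs(D)\le7$. If $D$ vanishes on a curve of type 6--9, then $D$ is the whole net of quadrics through it. So $g=x_7$ for these types. If $D$ vanishes on a plane, then this plane is its core and there is at most one extra point. So $g^{[5]}=x_6+q^3x_7v$. A point outside two skew lines lies on a transversal, and every quadric through the point and the two lines contains that transversal. So type 4 has no extra points, and $g^{[4]}=x_6-(q+1)^2x_7$.

Let $K$ be a conic in a plane $\Pi$. The larger cores are $\Pi$ and the $q^2s$ curves $K\cup M$, so $g_0=x_5-x_6-q^2sx_7$. Extra points lie outside $\Pi$, and no three are collinear. The quadrics containing $\Pi$ show that up to three of them impose independent conditions. Hence there are at most two.

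Of the $x_6$ subspaces vanishing on $K$ and on a point $P\notin\Pi$, exactly $x_7$ have core $\Pi$, and $sx_7$ have a core $K\cup M$. This gives $g_1$. A subspace vanishing on $K$ and on two points outside $\Pi$ has core $K$ exactly when the line through the two points misses $K$. There are $(\theta-s)q^2\binom q2$ such pairs of points. Thus $g=\kappa$.

Now suppose that the core is a line $L$. Two extra points coplanar with $L$, or three collinear extra points, would give a second line in $\Bs(D)$. Four coplanar extra points, together with the point where their plane meets $L$, would then give a smooth conic in $\Bs(D)$. So any four or fewer extra points form a free set.

Among five or fewer extra points, each is separated from the others by a quadric through $L$. Indeed, take a plane through $L$ and one of the other points, together with a plane through the remaining ones. Since $\rk\Bs(D)\le7$, there are at most four extra points, and they impose independent conditions.

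Count the pairs $(D,S)$ in which $S$ is free and $D$ vanishes on $L\cup S$, with weight $v^{|S|}$. The total is $\sum_if_ix_{3+i}v^i$, and the $D$ with core $L$ contribute $g^{[1]}$. The other $D$ contribute as follows.
\begin{itemize}
\item There are $q+1$ planes through $L$. A free set has at most one point in such a plane, so each contributes $(1+q^2v)g^{[5]}$.
\item There are $q(q+1)^2$ line pairs $L\cup M$. A free set consists of at most one point of $M$ and any set of extra points, so each contributes $(1+qv)g^{[3]}$.
\item There are $q^4$ lines skew to $L$. Each contributes $\bigl(1+(q+1)v+\binom{q+1}2v^2\bigr)g^{[4]}$.
\item There are $(q+1)^2q^4(q-1)$ curves of type 7 through $L$. There are $(q+1)^2(q^3+q^4)/2$ curves that are stars through $L$ or chains with middle line $L$. There are $(q+1)^2q^4$ chains with end line $L$. Together these contribute $(q+1)^2x_7$ times
\begin{multline*}
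\qquad q^4(q-1)\sum_{i\le3}\tbinom qiv^i+\tfrac12(q^3+q^4)(1+qv)^2\\
+q^4\Bigl(\bigl(1+(q-1)v\bigr)\bigl(1+qv+\tbinom q2v^2\bigr)+v(1+qv)\Bigr),
\end{multline*}
where the term $v(1+qv)$ counts the free sets containing the node outside $L$. This expression expands to $\omega$.
\end{itemize}
Subtracting gives $g^{[1]}=\lambda$.

\smallskip
\emph{Quadrics, $r=2$.} A pencil with fixed plane $\Pi$ is determined by a line, which may or may not lie in $\Pi$. This gives the entries for types 5 and 10.

For any other pencil, the base locus is a connected curve of degree $4$. If the core is nonempty, then the components outside it, if any, are two or three conjugate lines. An extra point $P$ must lie on all of them. If there are three, then the core is a line meeting all three, and $P$ would force the four lines to be coplanar, which is impossible. If there are two, then $P$ is the only rational base point in their plane, so the core contains no line. Hence extra points occur only when the core is a smooth conic.

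Let $K$ be a conic, with equation $Q$ in the plane $\Pi=\{\xi=0\}$. A pencil vanishing on $K$ but not on $\Pi$ has the form $\langle\xi\xi',\,Q+\xi l\rangle$. The plane $\Pi'=\{\xi'=0\}$ is unique, and the linear form $l$ is unique modulo $\xi'$. If $\Pi'=\Pi$, we get $q^3$ pencils, all with core $K$.

Otherwise $\Pi'$ is one of $q$ planes through a line $M$ of $\Pi$. As $l$ varies, the equation of the residual curve runs over all quadratic forms on $\Pi'$ that restrict to $Q|_M$. The core is $K$ exactly when the residual curve is a pair of conjugate lines, or when $M\subset K$ and it is the double line $M$. The number of such $l$ is:
\begin{itemize}
\item $0$, if $Q|_M$ has two distinct rational roots;
\item $\binom q2$, if $Q|_M$ has a double root, and then there is no extra point;
\item $q^2$, if $Q|_M$ is irreducible, and then there is one extra point, outside $\Pi$;
\item $q-1$, if $Q|_M=0$.
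\end{itemize}
Summing over $M$, we obtain the stated values
$$
g^{[2]}=q^3+q(q+1)\tbinom q2+q^3\tbinom q2(1+v),\qquad g^{[3]}=q^3+q(q-1)\tbinom q2+2q(q-1).
$$

For the remaining types, we subtract from $x_\rho$ the number of pencils with a larger core. The number of genus one cores through a given curve follows from \eqref{withline} by double counting. Since $x_7=\theta$, we get
$$
g^{[6]}=\theta-\theta,\quad g^{[7]}=\theta-1-q^2-(q-1),\quad g^{[8]}=\theta-2-q^2,\quad g^{[9]}=\theta-3-(q-1)^2 .
$$
Here the terms $1,2,3$ count cores of type 10. Two skew lines lie in $2(q+1)$ cores of type 10, in $(q+1)^2$ chains, and in $q^2(q+1)^2/2$ four-gons. So
$$
g^{[4]}=\theta(q^2+1)-2(q+1)-(q+1)^2(q-1)-\tfrac12q^2(q+1)^2=\tfrac12q^2(q-1)^2 .
$$
For a line we subtract, in order, types 5, 10, 3, 4, types 7--9, and the five columns of \eqref{withline}:
\begin{align*}
g^{[1]}={}&x_3-(q+1)\theta-(q+1)q^2(\theta+1)-q(q+1)^2g^{[3]}-q^4g^{[4]}-\tfrac12(q+1)^2q^3(q-1)(5q+3)\\*
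&-q^5(q^2-1)(q^3-1)-(q+1)^2\bigl(q^6(q-1)+\tfrac12q^6+q^4(q-1)^2+\tfrac16q^3(q-1)^2\bigr).
\end{align*}
This simplifies to $\lambda'$.

\smallskip
\emph{Cubics.} Let $r=1$. The cubics with core $L\cup M$ are $L^2M$ and $LM^2$, and none has a smooth conic as its core. Those with core $L$ are $L^3$ and the products of $L$ with a pair of conjugate lines. There are $\binom q2$ such pairs with a given vertex, and the vertex is an extra point unless it lies on $L$.

Let $r\ge2$. A subspace vanishing on a conic $K$ is $K$ times a space of linear forms. So $g=x_7+(\theta-s)x_8v$ for conics. A subspace with core $L$ is $L$ times a space of quadratic forms, so no three of its extra points are collinear. Up to five such points impose independent conditions on quadratic forms. Hence there are at most four.

A set $S$ of $i\le4$ points outside $L$ has $\rk(L\cup S)=4+i$, except that four collinear points give rank $7$. Count the pairs $(D,S)$ with $D$ vanishing on $L\cup S$. For each of the $q^2+q$ line pairs containing $L$, subtract the coefficient of $v^i$ in $(1+v)^qg^{[16]}$. What remains is the coefficient of $v^i$ in $\lambda''$.
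\end{proof}

Each extra point raises both the rank and the number of points by one. So Propositions~\ref{genusone} and~\ref{mult} prove \eqref{Lmeaning} in the projective case.

\section{Removing the Hyperplane at Infinity}\label{sec5}

\begin{proposition}\label{affine}
Equation \eqref{Lmeaning} holds in the affine case.
\end{proposition}

\begin{proof}
The right side of \eqref{Lmeaning} does not depend on the choice of $H_\infty$. We sum it over all $\pi_m$ hyperplanes $H$. Let $\Gamma_H$ be the union of the components of $\Gamma$ that are not in $H$. By Proposition~\ref{mult}, the subspaces with core $\Gamma$ contribute
\begin{equation}\label{Phi}
\sum_{H\not\supseteq\Gamma}y^{\rk\Gamma_H}z^{|\Gamma(\Fq)\setminus H|}\sum_{(D,S):\ S\cap H=\emptyset}v^{|S|},
\end{equation}
where $S$ runs over the sets of extra points of $D$. We must show that \eqref{Phi} equals $\Phi$ for each type, and that its sum over the genus one cores is $\Theta'$.

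\smallskip
\emph{Lines.} In $\PP^3$, a free set of size $i\ge1$ is missed by $(q-1)^{i-1}q^{4-i}$ planes, of which $q+1-i$ contain $L$. In $\PP^2$, a set of $i$ points outside $L$, no three collinear, is missed by $\theta-i(q+1)+\binom i2$ lines, one of which is $L$. This gives $\Phi_1$ and $\Phi_{14}$.

\smallskip
\emph{Conics.} The operator $\Sigma$ is a sum over the lines $M$ in the plane $\Pi$ of the conic $K$, with $j=|M\cap K(\Fq)|$. The number $p_j$ is the proportion of the rational points of $\Pi\setminus K$ that lie on $M$. This gives $\Phi_{15}$ and $\Phi_{16}$.

In $\PP^3$ there are $q$ planes $H\ne\Pi$ through $M$, and $q-1$ of them miss a given point outside $\Pi$. Two such points are missed by $q-1$ of these planes if the line through them meets $M$, and by $q-2$ otherwise. For the pairs counted by $g_2$, the point where this line meets $\Pi$ is uniformly distributed outside $K$. This gives $\Phi_2$ and $\Phi_3$.

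\smallskip
\emph{Types 4, 5 and 10--13.} For types 4, 5 and 11, we sort the planes by whether they contain a component, an extra point, or the double line. For type 10, one plane is a component and $q+1$ planes contain the line. Another $q^2-1$ pass through the point of intersection, and the remaining $q^3$ miss it.

For a cone, $q^3$ planes miss the vertex. Of the others, $\binom q2$, $q+1$ and $\binom{q+1}2$ contain $0$, $1$ and $2$ rational generators, respectively. A smooth quadric has $\theta\pm q$ tangent planes, each leaving $q^2$ of its points. Its other plane sections have $q+1$ points. These counts give the stated $\Phi$.

\smallskip
\emph{Elliptic curves.} If $E$ has $s$ points, then
$$
z^{|E(\Fq)\setminus H|}=\sum_{S\subseteq E(\Fq)\cap H}(-u)^{|S|}z^{s-|S|}.
$$
By Riemann-Roch, a set of $i\le m$ points lies in $\pi_{m-i}$ hyperplanes. A set of $m+1$ points lies in a hyperplane for exactly one of the $s$ line bundles $\cM$, and that hyperplane is unique. Larger sets lie in no hyperplane. So the mean of \eqref{Phi} over $\cM$ is $y^\delta\sigma_s$, and Proposition~\ref{genusone}(a) gives the first part of $\Theta'$.

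\smallskip
\emph{Types 6--9 and the curves of Table~\ref{T3}.} Fix the multidegree $e$. By \eqref{pic}, a uniformly chosen line bundle $\cM$ is obtained by choosing a unit $\zeta$ of $\widetilde\cO/\mathfrak c$ uniformly, and independently at each singular point. The sections of $\cM$ are the tuples $h=(h_i)$ of binary forms of degrees $e_i$ such that $\zeta h\in\cO_\Gamma/\mathfrak c$, in fixed local trivializations. Hyperplanes correspond to nonzero sections up to scalars. For types 6--9 all $\zeta$ give the same line bundle, so we may average in these cases too.

The mean of $\sum_Hy^{\rk\Gamma_H}z^{|\Gamma(\Fq)\setminus H|}$ is therefore
$$
\frac1{q-1}\sum_{h\ne0}y^{\rho_I}\prod_Pc_P(h),\qquad I=\{i:h_i\ne0\}.
$$
Here $P$ runs over the closed points that are rational or singular. The factor $c_P(h)$ is the probability that $h$ satisfies the gluing condition at $P$, multiplied by $z$ if $P$ is rational and $h$ does not vanish there.

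Each $c_P$ is a linear combination of products of indicators of conditions of the form ``$h_i$ vanishes on $\Delta$'', where $\Delta$ is an effective divisor over $P$ on the $i$-th copy of $\PP^1$. Write $t_i^{\deg\Delta}$ for such an indicator. Indicators of disjoint divisors multiply to the indicator of their sum. The zero form vanishes on every $\Delta$, and so do $q^{\max(e_i+1-\deg\Delta,\,0)}-1$ nonzero forms. Hence the displayed sum is $\langle\prod_Pc_P\rangle_e$. It remains to find the factors.
\begin{itemize}
\item At a smooth rational point, $c_P=z-ut_i=w_i$.
\item At a split node, or at the vertex of a star, the condition is that the values of $\zeta h$ on the branches agree. With $k$ branches, its probability is $1$ if all values are zero, $(q-1)^{1-k}$ if none is, and $0$ otherwise. So $c_P=\nu$.
\item For a nonsplit $1$-gon, a nonzero value in $\F_{q^2}$ is moved into $\Fq$ with probability $1/(q+1)$. For a nonsplit $2$-gon, two nonzero values are made equal with probability $1/(q^2-1)$, and $P$ is not rational. So $c_P=\tau_k$.
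\item At a $k$-fold point, the probability is $q^{-1}(q-1)^{1-k}$ if no value is zero, and $0$ if only some are. If all values are zero, the condition is $\sum\zeta_i\beta_i=0$, where the $\beta_i$ are the first derivatives and the $\zeta_i$ are uniform in $\Fq^*$. By orthogonality of additive characters, this has probability
$$
\frac1q\Bigl(1+(q-1)^{1-k}\prod_i(q\cdot\mathbf 1_{\beta_i=0}-1)\Bigr).
$$
So $c_P=\varepsilon_k$.
\end{itemize}
This gives $\Phi_6,\dots,\Phi_9$ and the polynomials $\Psi$. Proposition~\ref{genusone}(b) now gives the second part of $\Theta'$.
\end{proof}

\section{Small Subspaces and the Higher Weight Spectra}\label{sec6}

Call a finite set \emph{independent} if its rank equals its size. We use the following fact \cite[Proposition 1]{EGH}. A set of at most $2d+2$ points in a plane fails to impose independent conditions on forms of degree $d$ if and only if it contains $d+2$ collinear points or consists of $2d+2$ points on a curve of degree $2$.

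\begin{lemma}\label{small}
Let $D$ be a small subspace of dimension $r$.
\begin{enumerate}
\item[(a)] Every subset of $Z(D)$ with fewer than $\delta$ points is independent.
\item[(b)] If $r>m$, then $|Z(D)|\le10-r$.
\item[(c)] We have $|Z(D)|\le\delta$. If equality holds, then $r=m$ and $\rk Z(D)=\delta-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $S\subseteq Z(D)$ is a minimal dependent set with $|S|<\delta$. We first show that $S$ is planar when $m=3$. There is a relation $\sum_{P\in S}c_Pf(P)=0$ for all $f\in V$, with every $c_P\ne0$. So the linear forms, restricted to $S$, make up a totally isotropic subspace for the nondegenerate bilinear form $\sum c_P\alpha_P\beta_P$ on $\Fq^S$. This subspace has dimension at most $|S|/2<4$, as required.

By the fact quoted above, there are now three possibilities. The set $S$ may consist of $d+2$ collinear points. It may consist of $2d+2$ points on a smooth conic, or on a line pair with $d+1$ points on each line. Finally, if $m=3$, it may consist of seven coplanar points of rank $6$. In each case $D$ vanishes on the line, conic or plane in question. Its components are defined over $\Fq$ and meet $X$, so $D$ is large, a contradiction.

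(b) We have $\rk Z(D)\le10-r\le\delta-2$, so this follows from (a).

(c) The geometric components $Y$ of $\Bs(D)$ satisfy
$$
\sum_Yd^{\dim Y}\deg Y\le d^m=\delta.
$$
Indeed, by B\'ezout's theorem this sum cannot increase when we intersect with a hypersurface of degree $d$. We claim that $|Y\cap X|\le\deg Y$ for each $Y$. This is clear for points and for components in $H_\infty$. Since $D$ is small, no other component is defined over $\Fq$.

If $Y$ is such a surface, then it is one of two conjugate planes meeting inside $H_\infty$, so it misses $X$. If $Y$ is such a curve, then its rational points lie on a conjugate component $Y'\ne Y$. By the inequality, $Y$ is a line, or $m=3$ and $Y$ is a smooth conic. In the second case $Y$ and $Y'$ are not coplanar, since their plane would otherwise lie in $\Bs(D)$. So $|Y\cap Y'|\le\deg Y$ in both cases, which proves the claim.

It follows that $|Z(D)|\le\delta$, and that equality forces $\Bs(D)$ to be finite. Then $r\ge m$, and (b) gives $r=m$. So $\rk Z(D)\le10-m=\delta-1$, with equality by (a).
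\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B_{j,\rho}$ be the number of subsets of $X$ of size $j$ and rank $\rho$. Counting the pairs $(D,S)$ with $S\subseteq Z(D)$ gives
\begin{equation}\label{moments}
[u^j]\cA_r=\sum_\rho B_{j,\rho}x_\rho=\binom njx_j+\sum_{\rho<j}B_{j,\rho}(x_\rho-x_j)\qquad(0\le j\le\delta).
\end{equation}
By \eqref{Lmeaning}, the difference $\cA_r(z)-\cL_r(1,z)$ is the contribution of the small subspaces. By Lemma~\ref{small}(c) it has degree at most $\delta$. So it suffices to show that $B_{j,\rho}=b_{j,\rho}$ for $\rho<j\le\delta$.

Fix $j$. For every $r$ with $10-r<\min(j,\delta-1)$, Lemma~\ref{small}(b) gives
$$
\sum_\rho\bigl(B_{j,\rho}-[u^j]\Lambda_\rho\bigr)x_\rho=0 .
$$
Here $x_{10-r}=1$, and $x_\rho=0$ for $\rho>10-r$. Taking $r=10,9,\dots$ in turn gives $B_{j,\rho}=b_{j,\rho}$ for all $\rho<\min(j,\delta-1)$.

Finally, take $r=1$, so that $x_\rho=\pi_{9-\rho}$. Lemma~\ref{small}(c) gives $[u^\delta]\cA_1=[u^\delta]\cL_1(1,z)$. In \eqref{moments} with $j=\delta$, the coefficient of $B_{\delta,\delta-1}$ is $q^{10-\delta}$. Solving for $B_{\delta,\delta-1}$ gives \eqref{bdef}.
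\end{proof}

\section{Matroids and Betti Numbers}\label{sec7}

Let $M_C$ be the parity check matroid of $C$. Its $\ell$-th \emph{elongation} is the matroid whose independent sets are the sets of nullity at most $\ell$ in $M_C$. Let $\beta_{i,j}^{(\ell)}$ be the graded Betti numbers of the Stanley-Reisner ring of the complex of these independent sets. The only nonzero one with $i=0$ is $\beta_{0,0}^{(\ell)}=1$.

A \emph{cycle} of a matroid is a set that is minimal among the sets of its nullity. We use three standard facts; see \cite{JV} and \cite[Sections 4 and 7]{GJLP}.
\begin{itemize}
\item The cycles form a lattice, opposite to the lattice of flats of the dual matroid.
\item The number $\beta_{i,j}$ is the sum of the absolute values of the M\"obius numbers of the cycles of nullity $i$ and size $j$.
\item For $i\ge1$, the cycles of nullity $i$ of the $\ell$-th elongation are the cycles of nullity $i+\ell$ of the original matroid.
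\end{itemize}
For the related use of flats to compute weight polynomials, see \cite{JP,AJ}.

\begin{theorem}\label{betti}
Let $q\ge23$, and let $C$ be $\RM_q(2,3)$, $\PRM_q(2,3)$, $\RM_q(3,2)$ or $\PRM_q(3,2)$. Let $\cS_r(y,z)$ be obtained from $\cS_r(z)$ by replacing each $z^j$ with $y^{\min(j,\delta-1)}z^j$, and put
$$
\mathcal P(T,y,z)=\sum_{r=1}^{10}\bigl(\cL_r(y,z)+\cS_r(y,z)\bigr)\prod_{c=0}^{r-1}(T-q^c).
$$
Then, for all $\ell\ge0$, $i\ge1$ and $j\ge0$,
$$
\beta_{i,j}^{(\ell)}=(-1)^i\sum_{c=0}^\ell\,\bigl[T^cy^{10-\ell-i}z^{n-j}\bigr]\,\mathcal P .
$$
\end{theorem}

\begin{proof}
We first show that $\rk Z(D)=\rho(D)$ for every large $D$. It suffices to show that a form in $V$ vanishing on $Y\cap X$ vanishes on $Y$, for each visible component $Y$.

A curve $Y$ of degree $e\le m+1$ in a core has at least $q+1-2\sqrt q-e$ points in $X$. This exceeds $de$, because $q+1-2\sqrt q>12=(d+1)(m+1)$. So B\'ezout's theorem applies. The claim is clear for a plane. An irreducible quadric has at least $q^2-q$ points in $X$. By the tables and Lemma~\ref{small}, it shares at most $4q+1$ rational points with any other quadric. So the claim holds for quadrics too.

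Together with \eqref{Lmeaning} and Lemma~\ref{small}, this gives
$$
\cL_r(y,z)+\cS_r(y,z)=\sum_{\dim D=r}y^{\rk Z(D)}z^{|Z(D)|}.
$$
The sets $Z(D)$ are the flats of the dual of $M_C$. For a flat $J$, put
$$
\chi_J(T)=\sum_{D:\,Z(D)=J}\ \prod_{c<\dim D}(T-q^c).
$$
Then $\mathcal P=\sum_{J\ne X}y^{\rk J}z^{|J|}\chi_J(T)$. The $q$-binomial identity gives $\sum_{J'\supseteq J}\chi_{J'}(T)=T^{10-\rk J}$. By M\"obius inversion in the lattice of flats,
$$
\chi_J(T)=\sum_{J'\supseteq J}\mu(J,J')\,T^{10-\rk J'}.
$$

The cycles of nullity $i$ of the $\ell$-th elongation are the complements of the flats $J$ of rank $10-\ell-i$. The M\"obius number of such a cycle is computed in the geometric lattice formed by $X$ and the flats of rank less than $10-\ell$. It therefore has sign $(-1)^i$, and it equals
$$
-\sum_{J'\supseteq J,\ \rk J'<10-\ell}\mu(J,J')=\sum_{c=0}^\ell[T^c]\chi_J(T),
$$
since $\chi_J(1)=0$. Now sum over the flats $J$ of size $n-j$.
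\end{proof}

\begin{example}
Let $C=\PRM_q(2,3)$ with $q\ge23$, and let $t$ be prime to $q$ with $4\le t^2<4q$. The only pencils with $q+1-t$ rational base points are those with a smooth base curve. So, for $w=q^3+q^2+t$,
$$
A_w^{(2)}=\tfrac12\,|\PGL_4(\Fq)|\,\mathsf H(t^2-4q)\qquad\text{and}\qquad\beta_{2,w}^{(0)}=qA_w^{(2)} .
$$
\end{example}

\section{The Other Values of $d$ and $m$}\label{sec8}

Now let $d\ge1$ and $m\ge2$ be arbitrary. A smooth complete intersection of $m-1$ hypersurfaces of degree $d$ in $\PP^m$ has genus
$$
\gamma=1+\tfrac12d^{m-1}\bigl((m-1)d-m-1\bigr).
$$
We have $\gamma=0$ exactly when $d=1$ or $(d,m)=(2,2)$, and $\gamma=1$ exactly when $(d,m)$ is $(2,3)$ or $(3,2)$.

\begin{theorem}\label{sharp}
Let $C_q$ be the family $\RM_q(d,m)$ or the family $\PRM_q(d,m)$. For $c\ge0$, consider the following statement.
\begin{itemize}
\item[$(*_c)$] There are finitely many polynomials $P_i$ such that, for all large $q$, the support weight of every subcode of $C_q$ is within $c\sqrt q$ of some $P_i(q)$.
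\end{itemize}
Then $(*_0)$ holds if and only if $\gamma=0$, and $(*_2)$ holds if and only if $\gamma\le1$.
\end{theorem}

\begin{proof}
If $\gamma=0$, then $(*_0)$ holds by \cite{J,JV20,GJLP}. Let $\gamma=1$. Every exponent of $z$ in Theorem~\ref{main} comes from a fixed finite list of polynomials in $q$, or has the form $s-i$ with $a(s)\ne0$ and $0\le i\le m+1$. So $(*_2)$ holds by Hasse's bound.

It remains to show that $(*_c)$ implies $c\ge2\gamma$. By Bertini's theorem, a smooth complete intersection $Y$ as above, not contained in $H_\infty$, exists over some finite field $\F_{q_0}$. By Weil's theorem, for $q=q_0^k$,
$$
|Y(\Fq)|=q+1-\sqrt q\,\sum_{i=1}^{2\gamma}\alpha_i^k,\qquad|\alpha_i|=1 .
$$
By Dirichlet's approximation theorem, all the $\alpha_i^k$ tend to $1$ along some infinite sequence of values of $k$. At most $\deg Y$ points of $Y$ lie in $H_\infty$. So, along this sequence, the subcode spanned by the equations of $Y$ has support weight
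$$
n-q+(2\gamma+o(1))\sqrt q,
$$
where $n$ is the length of $C_q$. If $(*_c)$ holds, then one polynomial $P_i$ serves for infinitely many of these $q$. Then $P_i(q)-(n-q)$ is a polynomial in $q$ of size $O(\sqrt q)$, so it is constant. Hence $c\ge2\gamma$.
\end{proof}

\begin{remark}
The first cases beyond Theorem~\ref{main} are $(d,m)=(4,2)$ and $(2,4)$, where $\gamma=3$ and $\gamma=5$. There the role of $a(s)$ would be played by the distribution of the number of points on smooth plane quartics, and on canonical curves of genus $5$. We know of no analogue of the class number formulas for these. See \cite{Zh} for recent work on the code of plane quartics.
\end{remark}

\end{document}
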